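\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{The defect of quartic $3$-folds via del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
This paper gives a short proof of two statements of Kaloghiros on a terminal quartic $3$-fold $Y$. The rank of $\Cl Y$ is at most $16$, with equality only for the Burkhardt quartic, and it is at most $9$ if $Y$ contains no plane and no quadric. The remaining statement of her theorem, that the rank is at most $10$ if $Y$ contains no plane, is false: a known quartic with $40$ nodes is a counterexample. I prove that the sharp bound in this case is $11$. The main observation is that two surfaces of the same degree with disjoint hyperplane sections give rise to a pencil of quartic del Pezzo surfaces.
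\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Picard group of a terminal quartic hypersurface $Y\subset \PS^4$ is generated by the hyperplane class, but its group $\Cl Y$ of Weil divisor classes can be much larger. The number $\rk\Cl Y-1$ is called the \emph{defect} of $Y$. It equals $15$ for the Burkhardt quartic
\begin{equation}\label{eq:B}
x_0^4-x_0(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4=0 .
\end{equation}

Kaloghiros \cite[Theorem 1.1]{Kal11} states three upper bounds for $\rk \Cl Y$, according to the surfaces of low degree on $Y$. The subject of this paper is the following form of her theorem.

\begin{thm}\label{thm:main}
Let $Y\subset\PS^4$ be a terminal quartic $3$-fold.
\begin{itemize}
\item[(i)] If $Y$ contains no plane and no quadric, then $\rk\Cl Y\leq 9$.
\item[(ii)] If $Y$ contains no plane, then $\rk\Cl Y\leq 11$, and this bound is attained.
\item[(iii)] In all cases $\rk\Cl Y\leq 16$. Equality holds if and only if $Y$ is projectively equivalent to the Burkhardt quartic.
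\end{itemize}
\end{thm}

Parts (i) and (iii) are as in \cite{Kal11}. \emph{Part (ii) is stated there with the bound $10$, and that statement is false.} Example~\ref{exa:40} shows that the $\mathfrak S_6$-invariant quartic with $40$ nodes has rank $11$ and contains no plane. This quartic is studied in \cite{vdG82,CS16}, and its class group is computed in \cite{CKS20}. All references to \cite{Kal11} are to its arXiv text. I have not seen the published errata, and I claim no priority for noticing that the bound $10$ fails.

For quartics without planes, the method of \cite{Kal11} is to run the Minimal Model Program (MMP) on a small factorialization, a technique that goes back to \cite{Pr05}. The number of steps is bounded by comparing each intermediate anticanonical model with the list of Fano $3$-folds of Picard rank $1$. Prokhorov \cite[\S 3]{Pr16} pointed out that these models need not have Picard rank $1$. I also run the MMP, but I count all of its steps at once on a K3 hyperplane section. The classification of Fano $3$-folds then enters only through the inequality $-K^3\leq 64$ and its case of equality.

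For quartics with a plane, I start from the pencil of residual cubic surfaces, as Kaloghiros does. The discriminant of plane cubics bounds its reducible members, and the extremal case leads directly to equation \eqref{eq:B}. This removes the need for standard models of cubic fibrations, for the bound on the number of nodes, and for the uniqueness of the $45$-nodal quartic \cite{dJSV90}.

\subsection*{Outline}
Section~\ref{sec:fib} bounds the rank of $\Cl Y$ in terms of the reducible fibres of a del Pezzo fibration. It also proves the key fact, Lemma~\ref{lem:key}: if $Y$ has no plane and no such fibration of degree $4$, then any two inequivalent surfaces of the same degree meet in a curve.

Section~\ref{sec:mmp} treats quartics without planes. By Lemma~\ref{lem:key}, the anticanonical degree grows quickly along the MMP unless there is a fibration of degree $4$, and that case is studied directly. Proposition~\ref{pro:eleven} serves only to obtain the sharp constant in (ii); it is not needed for (i) or (iii).

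Section~\ref{sec:plane} treats quartics with a plane and ends with the two extremal examples.

\subsection*{Notations and conventions}
The ground field is $\C$. Throughout, $Y=\{f=0\}\subset\PS^4$ is a terminal quartic, so its singularities are isolated double points, and $\rho=\rk\Cl Y$. A quadric on $Y$ is an irreducible surface of degree $2$. I write $A_V=-K_V$ for a $3$-fold $V$.

A \emph{factorialization} of a terminal Gorenstein $3$-fold is a small projective birational morphism onto it from a terminal factorial $3$-fold. One always exists \cite[Corollary 4.5, Lemma 5.1]{Kaw88}. For a factorialization $X\to Y$, I identify divisors on $Y$ with their proper transforms. Thus $\Cl Y=\Pic X$, and $A=A_X$ is the hyperplane class.

\section{Del Pezzo fibrations on terminal quartics}\label{sec:fib}

In this section, divisors on $Y$ are studied through their restriction to a hyperplane section. The same device is used for del Pezzo $3$-folds in \cite{Pr13}.

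\subsection{Definitions and first results}
A general hyperplane section $S$ of $Y$ is a smooth K3 surface in the smooth locus of $Y$. For $D,D'\in\Cl Y$, set
\[
(D,D')=D|_S\cdot D'|_S,\qquad \deg D=(A,D).
\]
On any factorialization, $(D,D')=A\cdot D\cdot D'$. By Bertini's theorem and adjunction, distinct prime divisors satisfy
\begin{equation}\label{eq:basic}
(D,D')\geq 0,\qquad (D,D)\geq -2,
\end{equation}
and $(D,D)=-2$ when $D$ is a quadric.

\begin{dfn}
A \emph{fibration of degree $d$} on $Y$ is a morphism $X\to\PS^1$ with connected fibres of degree $d$, where $X$ is a factorialization of $Y$. I denote by $r$ the Picard rank of its generic fibre over $\C(\PS^1)$, and I set
\[
t=\sum_{s\in\PS^1}(n_s-1),
\]
where $n_s$ is the number of irreducible components of the fibre $F_s$.
\end{dfn}

A pencil on $Y$ with finite base locus and irreducible general member defines a fibration. Indeed, its normalized graph is small over $Y$, hence terminal and Gorenstein, and one takes a factorialization of it.

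\begin{lem}\label{lem:rank}
The general fibre $F$ of a fibration of degree $d$ is a smooth del Pezzo surface of degree $d$, and
\[
\rho\leq 1+r+t\leq 11-d+t .
\]
\end{lem}

\begin{proof}
The surface $F$ is smooth and contains none of the finitely many curves contracted by $X\to Y$. Hence $-K_F=A|_F$ is ample, and $r\leq\rk\Pic F=10-d$. A class in $\Pic X$ that is trivial on the generic fibre is a combination of components of fibres, and these span a group of rank at most $1+t$.
\end{proof}

\subsection{Surfaces of equal degree}

\begin{lem}\label{lem:key}
Assume that $Y$ contains no plane. Let $D\not\sim D'$ be prime divisors of the same degree with $(D,D')=0$. Then $Y$ has a fibration of degree $4$, with fibre class $A+D-D'$.
\end{lem}

\begin{proof}
\emph{Step 1. No curve of degree at most $3$ moves on $S$.}
If a general hyperplane section contained a line, $Y$ would carry a $2$-dimensional family of lines, which would sweep out either a plane or all of $Y$. The second case is impossible as well. On a resolution of $Y$, the proper transform of a line has $-K$-degree at most $1$, whereas rational curves in a covering family have $-K$-degree at least $2$. So $S$ contains no line, and therefore no plane cubic. Its irreducible curves of degree at most $3$ are thus smooth and rational, and they do not move.

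\emph{Step 2. If $L\in\Cl Y$ and $H^1(S,L-nA)=0$ for all $n\geq1$, then every section of $L|_S$ lifts to $Y$.}
By the restriction sequences, the maps
\[
H^1(Y,\cO_Y(L-(n+1)A))\to H^1(Y,\cO_Y(L-nA))
\]
are surjective for $n\geq 1$. These groups vanish for $n\gg0$ by the Enriques--Severi--Zariski lemma, since $\cO_Y(L)$ has depth at least $2$ at every closed point. Hence $H^1(Y,\cO_Y(L-A))=0$.

\emph{Step 3.}
The class $G=D-D'$ has degree $0$, and $(G,G)\geq-4$ by \eqref{eq:basic}. If $G|_S$ were trivial, $G$ would be effective by Step 2, and so $G\sim0$. The Hodge index theorem therefore gives $(G,G)<0$. If $(G,G)=-2$, then one of $\pm G|_S$ is effective by Riemann--Roch, which is impossible in degree $0$. Thus $(G,G)=-4$, and $F=A+G$ satisfies
\[
\deg F=4,\qquad (F,F)=0 .
\]

By Riemann--Roch, $F|_S$ moves. By Step 1 its general member $C$ is irreducible, so the system is free and $C$ is a smooth elliptic quartic in $\PS^3$. Such a curve is a complete intersection of two quadrics, whence $H^1(S,nA-C)=0$ for all $n$. By Serre duality and Step 2, the pencil $|C|$ lifts to $Y$. The lifted pencil has irreducible general member, and its base locus is finite because it misses $S$.
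\end{proof}

\section{MMP for quartics that contain no plane}\label{sec:mmp}

\subsection{Minimal Model Program}
I use two standard results.

\begin{thm}[{\cite{Cut88}, \cite[(2.3.2)]{Mo88}; see \cite[\S2]{Pr16}}]\label{thm:cut}
Let $V$ be a terminal factorial projective $3$-fold, and let $\varphi\colon V\to W$ contract a $K$-negative extremal ray.
\begin{enumerate}
\item[1.] If $\varphi$ is birational, it contracts a prime divisor $E$, and $W$ is terminal and factorial unless $A_V^2\cdot E=1$. If $\Gamma=\varphi(E)$ is a curve, then $\Gamma$ has planar singularities, $W$ is smooth along $\Gamma$, and $\varphi$ is the blowup of $\Gamma$.
\item[2.] If $W$ is a surface, it is smooth and $\varphi$ is a conic bundle.
\item[3.] If $W$ is a curve and the general fibre is $\PS^2$, then $\varphi$ is a $\PS^2$-bundle.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Nam97,JR11,IP99}]\label{thm:64}
A terminal Gorenstein Fano $3$-fold $W$ has the same degree and index as some smooth Fano $3$-fold. In particular $A_W^3\leq 64$, and if equality holds then $A_W$ is divisible by $4$ in $\Pic W$.
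\end{thm}

Call a terminal factorial projective $3$-fold $V$ \emph{plane-free} if $A_V$ is nef and big and $A_V^2\cdot D\geq2$ for every prime divisor $D$. If $Y$ contains no plane, its factorializations are plane-free. The pluri-anticanonical morphism of a plane-free $3$-fold contracts no divisor, so Theorem~\ref{thm:64} applies to its anticanonical model.

The next lemma is due to Prokhorov and Kaloghiros \cite{Pr05,Kal11}. I include the short proof, following \cite{Pr16}.

\begin{lem}\label{lem:mmp}
If $V$ is plane-free and $\varphi\colon V\to W$ is a birational contraction of a $K$-negative extremal ray, then $W$ is plane-free.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:cut}, $W$ is terminal and factorial, and $\varphi^*A_W=A_V+aE$ with $a>0$. So $A_W$ is big, and it is nonnegative on every curve other than $\varphi(E)$. If $\Gamma=\varphi(E)$ is a curve, the blowup formula gives
\[
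A_W\cdot\Gamma=A_V^2\cdot E+2p_a(\Gamma)-2\geq0 .
\]
Thus $A_W$ is nef. For a prime divisor $D\neq E$, the cycle $E\cdot D$ is effective, and therefore
\[
A_W^2\cdot\varphi(D)-A_V^2\cdot D=a\,(\varphi^*A_W+A_V)\cdot E\cdot D\geq0 .\qedhere
\]
\end{proof}

\subsection{Quartics with no fibration of degree $4$}

\begin{pro}\label{pro:no4}
Assume that $Y$ contains no plane and has no fibration of degree $4$. Then $\rho\leq 11$. If moreover $Y$ contains no quadric, then $\rho\leq 9$.
\end{pro}

\begin{proof}
\emph{Case 1: $Y$ has a fibration, of some degree $d$.}
Let $D$ and $D'$ be components of two different reducible fibres. Then $(D,D')=0$. Also $D\not\sim D'$, because a function with divisor $D-D'$ would be pulled back from $\PS^1$. By Lemma~\ref{lem:key}, $\deg D\neq\deg D'$.

So for each $j\geq2$ there is at most one reducible fibre whose smallest component has degree $j$, and it has at most $\lfloor d/j\rfloor$ components. Hence
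\[
t\leq\sum_{2\leq j\leq d/2}\bigl(\lfloor d/j\rfloor-1\bigr).
\]
For $d=2,\dots,9$ the sum is $0,0,1,1,3,3,5,6$. Thus $t\leq d-2$, and $\rho\leq9$ by Lemma~\ref{lem:rank}.

\emph{Case 2: $Y$ has no fibration.}
Run the MMP on a factorialization $X$. By Theorem~\ref{thm:cut} and Lemma~\ref{lem:mmp}, the result is a morphism $\varphi\colon X\to Z$ to a plane-free Mori fibre space $Z\to B$. The base $B$ is smooth, and it is rational because $Y$ is rationally connected \cite{Zh06}. It admits no morphism onto $\PS^1$, so it is a point or $\PS^2$.

Let $E_1,\dots,E_k$ be the exceptional divisors of $\varphi$. Then $\rho=k+1$ if $B$ is a point, and $\rho=k+2$ if $B=\PS^2$. Set
\[
M=\varphi^*A_Z=A+\sum a_iE_i,\qquad N=A+\sum E_i ,
\]
where the $a_i$ are positive integers. We have $(M,E_i)\geq0$ because $M$ is nef, and $(N,E_i)\geq\deg E_i-2\geq0$ by \eqref{eq:basic}. So $(M+N,M-N)\geq0$, which gives
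\begin{equation}\label{eq:64}
(N,N)\leq (M,M)=A_Z^3\leq64 .
\end{equation}

Let $c_i$ be the number of indices $j<i$ with $\deg E_j=\deg E_i$, and set $w_i=\deg E_i-1+c_i$. For each such $j$, Lemma~\ref{lem:key} gives $(E_i,E_j)\geq1$. Together with \eqref{eq:basic}, this yields
\[
(N,N)\geq4+2\sum w_i,\qquad\text{so that}\qquad \sum w_i\leq 30 .
\]
The pairs $(\deg E_i,c_i)$ are distinct and $\deg E_i\geq2$. Hence a value $w$ occurs at most $w$ times among the $w_i$, and at most $w-1$ times if $Y$ contains no quadric. In these two situations, the smallest possible sums of ten and of eight terms respectively are
\begin{align*}
1+2+2+3+3+3+4+4+4+4&=30,\\
2+3+3+4+4+4+5+5&=30 .
\end{align*}
Therefore $k\leq10$, and $k\leq8$ if $Y$ contains no quadric.

In either bound, equality forces $A_Z^3=64$ by \eqref{eq:64}. Then $A_Z$ is divisible by $4$, so $Z$ is not a conic bundle and $B$ is a point. The bounds on $\rho$ follow.
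\end{proof}

\subsection{Fibrations of degree $4$}

\begin{lem}\label{lem:six}
Assume that $Y$ contains no plane and has a fibration of degree $4$. Then $t\leq6$ and $\rho\leq13$. If moreover $Y$ contains no quadric, then $\rho\leq 7$.
\end{lem}

\begin{proof}
Each reducible fibre is a sum of two quadrics, so $t$ is the number of reducible fibres. Since $\rho\leq7+t$, it remains to prove that $t\leq 6$.

A general fibre $F$ has degree $4$ and is not equivalent to $A$, so it lies in no hyperplane. It is thus anticanonically embedded in $\PS^4$, as a smooth intersection of two quadrics $\{q_1=q_2=0\}$. Then $f=q_1q_4-q_2q_3$ for some quadratic forms $q_3,q_4$, and the members of the pencil $|F|$ are
\[
F_s=\{s_0q_1+s_1q_3=s_0q_2+s_1q_4=0\}.
\]
Consider the form of bidegree $(5,5)$
\[
\delta(s,u)=\det\bigl(u_0(s_0q_1+s_1q_3)+u_1(s_0q_2+s_1q_4)\bigr).
\]
Its discriminant with respect to $u$ has degree $8\cdot5=40$ in $s$. It is nonzero because $F$ is smooth.

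Suppose that $F_s$ contains a quadric surface. Then some quadric in the pencil defining $F_s$ contains the hyperplane spanned by this surface, and so has rank at most $2$. Hence $\delta$ has multiplicity at least $3$ at some point $(s,u)$. If $\delta(s,\cdot)=0$, the discriminant vanishes to order at least $8$ at $s$. Otherwise its order is at least the local intersection number of $\delta$ and $\partial\delta/\partial u$, for an affine coordinate $u$, which is at least $3\cdot2$. So $6t\leq40$.
\end{proof}

\begin{pro}\label{pro:eleven}
If $Y$ contains no plane and has a fibration of degree $4$, then $\rho\leq11$.
\end{pro}

\begin{proof}
Suppose that $\rho\geq12$, so that $r+t\geq11$. Both $r$ and $t$ are at most $6$, hence both are at least $5$.

\emph{Step 1. A contraction to a $\PS^2$-bundle.}
The Galois group of $\C(\PS^1)$ acts on the Picard group of the geometric generic fibre through the Weyl group $W(D_5)$. The invariants have corank $6-r\leq1$, so the image is trivial or is generated by one reflection. All reflections in $W(D_5)$ are conjugate. We may therefore present the geometric generic fibre as a blowup of $\PS^2$ with exceptional lines $e_1,\dots,e_5$, in such a way that the reflection, if there is one, exchanges $e_4$ and $e_5$. These five lines sweep out a reduced divisor $R$ with $r-1$ components.

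On the generic fibre, $A+R$ is free and defines the contraction of the $e_j$. Let $H$ be the moving part of $|A+R+nF|$ for $n\gg0$. As $X$ is weak Fano, we can run the $H$-MMP over $\PS^1$ until $H$ is semiample over $\PS^1$ \cite[2.6--2.8]{PS09}. Its steps are small, so they are flops by Theorem~\ref{thm:cut}, and they only change the choice of factorialization. Now $H$ defines a birational morphism $X\to Z_0$ over $\PS^1$. Run the ordinary MMP, first over $Z_0$ and then over $\PS^1$. By Theorem~\ref{thm:cut} and Lemma~\ref{lem:mmp}, we obtain a morphism $\varphi\colon X\to Z$ to a plane-free $\PS^2$-bundle over $\PS^1$.

\emph{Step 2. The degree of $Z$.}
The morphism $\varphi$ contracts $R$ and one quadric $Q_i$ from each reducible fibre. Write
\[
M=\varphi^*A_Z=A+R+\sum_{i=1}^t a_iQ_i,\qquad m_i=(M,Q_i)=2+(R,Q_i)-2a_i .
\]
The class $A_Z$ is nef, and it is divisible by $3$ modulo the class of a fibre. So $m_i$ is a nonnegative multiple of $3$. If $\varphi(Q_i)$ is a curve, then $m_i>0$, because $A_Z$ is ample on fibres and $A$ is nef and big on $Q_i$. If $\varphi(Q_i)$ is a point, then $a_i\geq2$, because $Z$ is smooth. In both cases $a_i(a_i+m_i)\geq4$. Equality requires $(a_i,m_i)=(1,3)$ or $(2,0)$, and then $(R,Q_i)=3$ or $2$.

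Every $\PS^2$-bundle over $\PS^1$ has anticanonical degree $54$. Applying \eqref{eq:basic} to the components $R_j$ of $R$, we get
\begin{align*}
54=(M,M)&=(A+R,A+R)+2\sum a_i(a_i+m_i)\\
&\geq 4+\sum_j(2\deg R_j-2)+8t\\
&\geq 2+2(r+t)+6t\geq54 .
\end{align*}
Equality holds throughout. Hence $t=5$, $r=6$, every $R_j$ has degree $2$, and $(R,Q_i)\in\{2,3\}$ for all $i$.

\emph{Step 3. A parity obstruction.}
As $r=6$, all $16$ lines of the generic fibre are defined over $\C(\PS^1)$. Let $R_0$ be the surface swept out by the line that meets all of $e_1,\dots,e_5$. This line belongs to another set of five disjoint lines, and Steps 1 and 2 applied to that set give $\deg R_0=2$. Since $(R_0,F)=1$, there is no multiple fibre, and $(R_0,Q_i)\in\{0,1\}$.

The class $3R_0+R-2A$ is trivial on the generic fibre, so
\[
3R_0+R-2A\sim bF+\sum_{i=1}^5b_iQ_i
\]
for some integers $b,b_i$. Pairing with $Q_i$ gives
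\[
-2b_i=3(R_0,Q_i)+(R,Q_i)-4\in\{\pm1,\pm2\},
\]
so $b_i=\pm1$. Taking degrees gives $8=4b+2\sum b_i\equiv2\pmod4$, a contradiction.
\end{proof}

\section{Quartics that contain a plane}\label{sec:plane}

The study of these quartics is elementary, and uses only Lemma~\ref{lem:rank} from the earlier sections.

\subsection{The residual cubics}
Assume that $Y$ contains $\Pi=\{x_0=x_1=0\}$, and set $y=(x_2,x_3,x_4)$. Write $f=f_3+f_2+f_1+f_0$, where $f_j(x_0,x_1;y)$ has degree $j$ in $y$. For $s=(s_0,s_1)$, the hyperplane $(x_0,x_1)=xs$ has coordinates $(x:y)$ and cuts $Y$ in $\Pi$ and the cubic surface
\[
F_s=\{f_3(s;y)+xf_2(s;y)+x^2f_1(s;y)+x^3f_0(s)=0\}.
\]
This surface meets $\Pi$ in $C_s=\{f_3(s;y)=0\}$. A point common to all the $C_s$ is singular on $Y$. Hence the $C_s$ form a pencil of plane cubics without fixed component, and $\Pi$ is not a component of any $F_s$. Let $n_s$ be the number of components of $F_s$, and let $t=\sum(n_s-1)$ as before.

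The first case of the next lemma is a classical count; compare \cite{Vi93}. A \emph{triangle} is a union of three nonconcurrent lines.

\begin{lem}\label{lem:eight}
We have $t\leq8$. If $t=8$, then the general $C_s$ is smooth, and there are four points $s\in\PS^1$ for which $F_s$ consists of three planes and $C_s$ is a triangle.
\end{lem}

\begin{proof}
\emph{Case 1: the general $C_s$ is smooth.}
The discriminant of plane cubics has degree $12$, and its multiplicity at a reduced cubic is the sum of the Milnor numbers of the singular points \cite{Di86}. This multiplicity is at least $2$ at a reducible cubic, and it is $3$ at a triangle. It is $4$ at three distinct concurrent lines, hence at least $4$ at a nonreduced cubic.

Suppose that $\alpha$ of the $C_s$ are sums of three lines, not necessarily distinct, and that $\beta$ others are reducible. Then
\[
t\leq2\alpha+\beta,\qquad 3\alpha+2\beta\leq12 .
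\]
So $t\leq8$. Equality forces $\alpha=4$ and $\beta=0$. The four cubics must then be triangles, and each of the corresponding $F_s$ has three components.

\emph{Case 2: every $C_s$ is singular.}
By Bertini's theorem, the $C_s$ are all singular at one point $P$, say $y=(0,0,1)$. The quadratic part of $f$ at $P$ is then $f_2(x_0,x_1;P)$, and it is nonzero because $P$ is a double point of $Y$. Its roots contribute at most $2\cdot 2$ to $t$.

For any other $s$, the surface $F_s$ is smooth at $P$ with tangent plane $\Pi$, so no plane contained in $F_s$ passes through $P$. If $F_s$ is reducible, it therefore has two components, and $C_s$ has an equation $g\cdot(x_4+\ell)$, where $g$ and $\ell$ are forms in $x_2,x_3$ of degrees $2$ and $1$. Suppose that three members have this shape. After scaling, $\sum_{i=1}^3 g_i\cdot(x_4+\ell_i)=0$. It follows that $\sum g_i=0$ and
\[
g_1\cdot(\ell_1-\ell_3)+g_2\cdot(\ell_2-\ell_3)=0 .
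\]
As $g_1$ and $g_2$ are coprime, $\ell_1=\ell_2=\ell_3$, and the pencil has a fixed line. This contradiction shows that $t\leq4+2=6$.
\end{proof}

In particular the general $F_s$ is irreducible, so the $F_s$ define a fibration of degree $3$.

\begin{pro}\label{pro:plane}
If $Y$ contains a plane, then $\rho\leq16$. If equality holds, $Y$ is projectively equivalent to the Burkhardt quartic.
\end{pro}

\begin{proof}
Lemmas~\ref{lem:rank} and \ref{lem:eight} give $\rho\leq8+t\leq16$. Assume that $t=8$, and let $s^1,\dots,s^4\in\C^2$ represent the four points of Lemma~\ref{lem:eight}.

The Hessian of $C_s$ has degree $3$ in $s$, and a triangle is its own Hessian. Modulo the span of the pencil, the Hessian thus vanishes at four points of $\PS^1$, hence identically. So the pencil is spanned by a smooth cubic and its Hessian, that is, it is the Hesse pencil \cite{AD09}. In suitable coordinates,
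\[
f_3=-x_0(x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4 ,
\]
and the $s^i$ are the roots of $x_0(x_0^3-x_1^3)$.

The three planes of $F_{s^i}$ meet in a point $(x:y)=(1:v_i)$ outside $\Pi$, so the equation of $F_{s^i}$ is $f_3(s^i;y-xv_i)$. In particular,
\[
f_2(s^i;y)=-\partial_{v_i}f_3(s^i;y).
\]
After adding linear forms in $x_0,x_1$ to the coordinates $y$, we may assume that $v_1=v_2=0$. Then $f_2$, which is quadratic in $s$, vanishes at $s^1$ and $s^2$. So $f_2(s^3;y)$ and $f_2(s^4;y)$ agree up to a nonzero factor. But the six partial derivatives of two distinct members of the Hesse pencil span all the quadratic forms in $y$, and hence are linearly independent. Therefore $v_3=v_4=0$.

Now $f_2$, $f_1$ and $f_0$ vanish at all four $s^i$. It follows that $f_2=f_1=0$ and $f_0=c\,x_0(x_0^3-x_1^3)$. Here $c\neq0$, as otherwise $Y$ would be singular along the line $y=0$. Rescaling $y$ gives equation \eqref{eq:B}.
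\end{proof}

\subsection{The extremal examples}
If $Y$ is nodal with $\nu$ nodes, its defect is $\nu$ minus the number of conditions that the nodes impose on cubic forms \cite{Cy01}. There are $35$ independent cubic forms, and the five partial derivatives of $f$ are independent and vanish at the nodes. Hence
\begin{equation}\label{eq:nodes}
\rho\geq\nu-29 .
\end{equation}

\begin{exa}[The Burkhardt quartic]\label{exa:45}
The singularities of \eqref{eq:B} are $45$ nodes \cite{dJSV90}, so it is terminal and has $\rho\geq16$.
\end{exa}

\begin{exa}[Rank $11$ without a plane]\label{exa:40}
Let $Y$ be the quartic
\[
6\sum_{i=0}^5z_i^4=\Bigl(\sum_{i=0}^5z_i^2\Bigr)^2
\]
in the hyperplane $\sum z_i=0$ of $\PS^5$. By \cite[Theorem 4.1]{vdG82} (see also \cite[\S1]{CS16}), its singularities are $40$ nodes. Thirty of them are the permutations of $(1:1:\omega:\omega:\omega^2:\omega^2)$, where $\omega$ is a primitive cube root of unity. The other ten are the permutations of $(1:1:1:-1:-1:-1)$. So $Y$ is terminal, and $\rho\geq11$ by \eqref{eq:nodes}.

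Suppose that $Y$ contains a plane $\Pi=\{x_0=x_1=0\}$, and write $f=x_0a+x_1b$. At each point of $\Pi\cap\{a=b=0\}$ the quadratic part of $f$ has rank $4$, so the two cubic curves meet transversally there. They therefore meet in nine distinct nodes of $Y$.

The first thirty nodes lie on the smooth quadric $\sum z_i^2=0$, which cuts $\Pi$ in a conic. A general cubic of the pencil $\langle a,b\rangle$ meets this conic in at most six points. Thus $\Pi$ contains at least three of the ten real nodes, and $Y$ contains a real line. But
\[
6\sum z_i^4-\Bigl(\sum z_i^2\Bigr)^2=\sum_{i<j}(z_i^2-z_j^2)^2 ,
\]
so $Y$ has only finitely many real points. Hence $Y$ contains no plane.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{pro:no4} and Lemma~\ref{lem:six}. The same two results give $\rho\leq13$ when $Y$ contains no plane, so (iii) follows from Proposition~\ref{pro:plane} and Example~\ref{exa:45}. Part (ii) follows from Propositions~\ref{pro:no4} and \ref{pro:eleven} and Example~\ref{exa:40}.
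\end{proof}

\end{document}
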